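\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hc}{\widehat{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pr}{\partial}
\newcommand{\nb}{\nabla}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{A short proof of nonuniqueness and failure of compactness\\ for the SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Isett and Ma that every smooth, compactly supported scalar field of mean zero is a weak limit of SQG solutions with $\La^{-1/2}\theta\in C_t^0C_x^{3/10-}\cap C_t^{1/4-}C_x^0$. The iteration keeps track of a frequency bound and three supremum norms. It uses no mollification of the stress, no flow maps, and no bound on time derivatives of the stress. Repeating two of its steps raises both exponents to $1/2-$, the range of the Onsager theorem for SQG.
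\end{abstract}

\section{Introduction}

The subject of this paper is the surface quasi-geostrophic (SQG) equation
\begin{equation}\label{eq:SQG}
\pr_t\theta+T\theta\cdot\nb\theta=0,\qquad T=\nb^\perp\La^{-1},
\end{equation}
for a scalar field $\theta:\R\times\T^2\to\R$ of spatial mean zero. Here $\La=(-\Delta)^{1/2}$, $p^\perp=(-p_2,p_1)$ and $\T^2=\R^2/2\pi\Z^2$; by scaling, the choice of period is immaterial. The equation models surface buoyancy in a rotating, stratified fluid \cite{HPGS}.

Smooth solutions conserve the Hamiltonian $\frac12\int|\La^{-1/2}\theta|^2dx$. The nonlinearity has a unique continuous extension to $\dot H^{-1/2}$ with values in distributions, which defines \emph{weak solutions} of class $L^2_t\dot H_x^{-1/2}$. The following is known about them.
\begin{enumerate}[(i)]
\item The Hamiltonian is conserved if $\theta\in L^3_{t,x}$ \cite{IV}. Weak limits of solutions in $L_t^2\dot H^s_x$ are solutions if $s>-1/2$ \cite{CKL}.
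\item Using convex integration in the tradition of \cite{DLS}, Buckmaster, Shkoller and Vicol \cite{BSV} constructed nonconservative solutions with $\La^{-1/2}\theta\in C_t^0C_x^\alpha$ for $\alpha<3/10$. Isett and Ma \cite{IM} gave a second construction and added an h-principle. The shorter scheme of Cheng, Kwon and Li \cite{CKL} gives stationary solutions and is limited to $\alpha<1/6$.
\item The sharp range $\alpha<1/2$ was reached by Dai, Giri and Radu \cite{DGR} and by Isett and Looi \cite{IL}; the latter paper includes the h-principle. Nonconservative solutions in $C_t^0L^p_x$ were obtained in \cite{BJN} for $p$ slightly above $4/3$ and in \cite{Dai} for all $p<3$.
\end{enumerate}

Our goal is a simple proof of the two main results of \cite{IM}.

\begin{thm}[Existence of Weak Solutions]\label{thm:exist}
Let $0<\alpha<3/10$ and $0<\beta<1/4$. Then \eqref{eq:SQG} has nonzero weak solutions, compactly supported in time, with $\La^{-1/2}\theta\in C_t^0C_x^\alpha\cap C_t^\beta C_x^0(\R\times\T^2)$.
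\end{thm}

\begin{thm}[h-principle]\label{thm:h}
Let $\alpha,\beta$ be as above, and let $f\in C_c^\infty(\R\times\T^2)$ have spatial mean zero at every time. Then there are weak solutions $\theta_n$, compactly supported in time and with $\La^{-1/2}\theta_n\in C_t^0C_x^\alpha\cap C_t^\beta C_x^0(\R\times\T^2)$, such that $\La^{-1/2}\theta_n\rightharpoonup\La^{-1/2}f$ weak-$*$ in $L^\infty(\R\times\T^2)$.
\end{thm}

Half a page more gives the sharp range of \cite{DGR,IL}. This last section is not needed for the first two theorems.

\begin{thm}\label{thm:sharp}
Theorems~\ref{thm:exist} and \ref{thm:h} hold for all $0<\alpha,\beta<1/2$.
\end{thm}

The ingredients of the proof, and their sources, are as follows.
\begin{enumerate}
\item \emph{Time averaging.} On short time intervals we replace the stress by its average and move its two components to disjoint times. An explicit corrector pays for the change. The stress is then never differentiated in time, and distinct waves never meet. Temporal correctors of this kind come from Cheskidov and Luo \cite{CL}, and their repeated use to separate directions from Giri and Radu \cite{GR}. Interval averages are used in \cite{BCK,BJN}.

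\item \emph{An exact formula for the nonlinearity.} The SQG nonlinearity is an integral of Euler nonlinearities of the harmonic extension (Lemma~\ref{lem:B}). This identity appears in Dai \cite[(2.1)]{Dai} and is akin to the Taylor--Bretherton relation \cite{Br}. It replaces the bilinear Fourier analysis of \cite{BSV,IM}. Only the linear Microlocal Lemma of Isett and Vicol \cite{IV} remains, in a basic form that we prove in two lines.

\item \emph{Bounded frequencies and explicit phases.} As in \cite{BSV,CKL}, the iterates are trigonometric polynomials. So are the corrector, the squared amplitudes and the phase gradients, and Bernstein's inequality therefore supplies their spatial derivatives. Bulut, Huynh and Palasek \cite{BHP} observed that for SQG the two terms of $\pr_t+u\cdot\nb$ may be estimated separately. For the same reason, the formula $k\cdot(x-\int u\,dt)$ is accurate enough to serve as a phase, and we solve no transport equation.
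\end{enumerate}

We also take from \cite{IM} the double divergence form of the error, the freedom to add a function of time to the stress, and the route to the h-principle. The square root formula for the amplitudes is like that of \cite{CKL}.

The closest earlier scheme is that of \cite{Dai}, which is designed for $L^p$ bounds. It too combines the harmonic extension with temporal steps that do not differentiate the stress in time. It works along particle trajectories, however, and propagates many spatial derivatives together with a weight obeying a material derivative bound. The contribution here is to show that, once the first two ingredients are combined with the third, a H\"older scheme closes on supremum norms alone, with one large parameter. No result of the papers above is used without proof.

\section{SQG-Reynolds flows}

Throughout, $\|\cdot\|$ is the supremum norm in space and time, and $\sigma(D)$ is the spatial Fourier multiplier with symbol $\sigma(p)$. A function has \emph{frequency at most $\kappa$} if its spatial Fourier coefficients vanish for $|p|>\kappa$ at all times.

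A symmetric traceless stress has two components, so we write it as a pair $R=(R_1,R_2)$. The double divergence, and a right inverse for it on functions of mean zero, are
\[
\LL R=\pr_1\pr_2R_1+(\pr_2^2-\pr_1^2)R_2,\qquad
\RR F=\Delta^{-2}\big(4\pr_1\pr_2F,\ (\pr_2^2-\pr_1^2)F\big).
\]

\begin{defn}
Write $E(\theta)=\pr_t\theta+T\theta\cdot\nb\theta$, and let $J$ be a compact interval with integer endpoints. An \textbf{SQG-Reynolds flow} on $J$ is a smooth real pair $(\theta,R)$ on $\R\times\T^2$, vanishing for $t\notin J$, such that $\theta$ has mean zero and $E(\theta)=\LL R$.
\end{defn}

\subsection{A Bilinear Anti-Divergence Form}

For $v,w\in\mathbb C^2$ put
\[
q(v,w)=\big(v_1w_1-v_2w_2,\ \tfrac12(v_1w_2+v_2w_1)\big),\qquad q(v)=q(v,v).
\]
With $T_z=e^{-z\La}T$, define the symmetric bilinear form
\[
B(\theta,\phi)=\int_0^\infty q(T_z\theta,T_z\phi)\,dz .
\]

\begin{lem}\label{lem:B}
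For smooth complex $\theta,\phi$ of mean zero, $T\theta\cdot\nb\phi+T\phi\cdot\nb\theta=2\LL B(\theta,\phi)$.
\end{lem}
\begin{proof}
By polarization we may take $\phi=\theta$. Let $\theta_z=e^{-z\La}\theta$ and $v=T_z\theta$. Then $\dv v=0$, $\pr_zv=-\nb^\perp\theta_z$ and $\pr_z\theta_z=\nb^\perp\cdot v$. Hence
\[
\pr_z(v\cdot\nb\theta_z)=v\cdot\nb(\nb^\perp\cdot v)=\nb^\perp\cdot\dv(v\otimes v)=-\LL q(v).
\]
Integrate over $z>0$.
\end{proof}

Plancherel's theorem gives $\int_0^\infty\|T_z\theta\|_{L^2}^2dz=\frac12\|\La^{-1/2}\theta\|_{L^2}^2$, so $B$ is bounded from $\dot H^{-1/2}\times\dot H^{-1/2}$ to $L^1$. Thus $\LL B(\theta,\theta)$ is the continuous extension of the nonlinearity, and $\theta$ is a weak solution exactly when
\begin{equation}\label{eq:weak}
\pr_t\theta+\LL B(\theta,\theta)=0\quad\text{in the sense of distributions.}
\end{equation}

\subsection{Frequency and Energy Levels}

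\begin{defn}
Let $\Xi,U$ be positive integers and $\ep>0$. A flow $(\theta,R)$ has \textbf{levels} $(\Xi,U,\ep)$ if $\theta$ and $R$ have frequency at most $\Xi$ and
\[
\|\theta\|\le U,\qquad \|T\theta\|\le U,\qquad \|R\|\le\ep\,U^2/\Xi .
\]
\end{defn}

\section{Main Lemma}

\begin{lem}[Main Lemma]\label{lem:main}
There is a positive integer $\hc$ with the following property. Let $N\ge\hc$ be an integer, and set
\[
\ep=N^{-3},\qquad \la=N^5 .
\]
If $(\theta,R)$ is an SQG-Reynolds flow on $J$ with levels $(\Xi,U,\ep)$, then there is an SQG-Reynolds flow $(\theta^*,R^*)$ on $J$ with levels $(\hc\la\Xi,\ \hc NU,\ \ep)$ such that
\begin{equation}\label{eq:incr}
\|\La^{-s}(\theta^*-\theta)\|\le U\Xi^{-s}\qquad\text{for } s=\tfrac12,\,1 .
\end{equation}
\end{lem}

\section{Proof of Main Lemma}\label{sec:proof}

\subsection{Normalization}

Replace $\theta$ and $R$ by
\[
\frac1U\,\theta\Big(\frac t{\Xi U},\frac x\Xi\Big),\qquad \frac{\Xi}{U^2}\,R\Big(\frac t{\Xi U},\frac x\Xi\Big).
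\]
This preserves the equation. The period becomes $2\pi\Xi$, and the new time interval, still called $J$, has integer endpoints. It therefore suffices to prove the lemma for levels $(1,1,\ep)$ on a torus whose period is an arbitrary multiple of $2\pi$. Write $u=T\theta$. Then $\theta$ and $R$ have frequency at most $1$, and
\[
\|\theta\|,\|u\|\le1,\qquad\|R\|\le\ep .
\]
We introduce a time step $\tau$. Apart from two places that we point out, we use only that $\la$ is an integer and
\begin{equation}\label{eq:param}
\tau=N^{-3},\qquad \ep\le\tau,\qquad \la\ep=N^2 .
\end{equation}

We write $X=O(Y)$ or $\|X\|\lesssim Y$ if $\|X\|\le CY$ with $C$ independent of $N$, the period, $J$ and the flow. Constants in a conclusion may depend on those in the hypotheses, and $N$ is taken large compared with all of them. We call a function \emph{slow} if it is periodic in $x$ and has frequency $O(1)$.

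\subsection{Bernstein's Inequality and the Microlocal Lemma}

Let $\sigma$ be a fixed smooth symbol supported in $A=\{1/2\le|p|\le2\}$. For $s\ge0$ define $K_s$ on $\R^2$ by $\widehat K_s(p)=\int e^{-ip\cdot h}K_s(h)\,dh=e^{-s|p|}\sigma(p)$. Integration by parts gives $(1+|h|^2)^3|K_s(h)|\lesssim\|\widehat K_s\|_{C^6}\lesssim e^{-s/4}$. So for $\kappa>0$, $z\ge0$ and $F$ of any period,
\begin{equation}\label{eq:kernel}
e^{-z\La}\sigma(D/\kappa)F(x)=\int_{\R^2}F(x-h/\kappa)K_{\kappa z}(h)\,dh,\qquad
\int_{\R^2}(1+|h|^2)|K_s|\,dh\lesssim e^{-s/4}.
\end{equation}

\begin{lem}[Bernstein]\label{lem:bern}
Let $\mu$ be a fixed symbol, smooth and homogeneous of degree $d$ away from the origin, with $\mu(0)=0$.
\begin{enumerate}[(a)]
\item We have $\|\mu(D)F\|\lesssim\kappa^d\|F\|$ if $d>0$ and $F$ has frequency at most $\kappa$. The same holds for any $d$ if the frequencies of $F$ lie in $\{\kappa/4\le|p|\le4\kappa\}$.
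\item If $d>1$ and $F$ is slow, then $\int_0^\infty\|e^{-z\La}\mu(D)F\|\,dz\lesssim\|F\|$.
\end{enumerate}
\end{lem}
\begin{proof}
A dyadic partition of unity gives $\mu(p)=\sum_{j\in\Z}2^{jd}\sigma(2^{-j}p)$ with $\sigma$ as above. By \eqref{eq:kernel},
\[
\|e^{-z\La}\mu(D)F\|\lesssim\sum_j2^{jd}e^{-2^jz/4}\|F\|,
\]
where the sum runs over those $j$ for which $2^jA$ contains a frequency of $F$. Set $z=0$ for (a), and integrate in $z$ for (b).
\end{proof}

In particular, if $F$ is slow, then $\nb F$, $\LL F$ and $T\LL F$ are all $O(\|F\|)$. We use this without further comment.

\begin{lem}[Microlocal Lemma]\label{lem:micro}
Let $w=be^{i\la\xi}$ be smooth and periodic, with $\xi$ real and $\|\nb^2\xi\|\le1$. Then, uniformly in $z\ge0$,
\[
e^{-z\La}\sigma(D/\la)w=e^{-\la z|\nb\xi|}\sigma(\nb\xi)\,w+O\big(\la^{-1}e^{-\la z/4}(\|b\|+\|\nb b\|)\big).
\]
\end{lem}
\begin{proof}
By Taylor's theorem, $|w(x-h/\la)-w(x)e^{-i\nb\xi(x)\cdot h}|\le\la^{-1}(|h|\,\|\nb b\|+|h|^2\|b\|)$. Insert this in \eqref{eq:kernel} with $\kappa=\la$.
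\end{proof}

\subsection{Shape of the Corrections}

The new scalar field will be $\theta^*=\theta+\LL\rho+\Theta_1+\Theta_2$, where $\rho$ is slow and $\Theta_1,\Theta_2$ are waves of frequency about $\la$ with disjoint time supports. Their directions are
\begin{equation}\label{eq:dir}
k_1=(0,1),\quad k_2=(1,-1),\qquad\text{for which}\qquad q(k_1^\perp)=(1,0),\quad q(k_2^\perp)=(0,1).
\end{equation}

\paragraph{Phase functions.}
Divide time into \emph{cells} $I=[t_I,t_I+\tau)$ with $t_I\in\tau\Z$. The endpoints of $J$ lie in $\tau\Z$. For $t\in I$ and $l=1,2$, set
\begin{equation}\label{eq:phase}
\xi_l(t,x)=k_l\cdot x-\int_{t_I}^tk_l\cdot u(s,x)\,ds .
\end{equation}
Then $(\pr_t+u\cdot\nb)\xi_l=u\cdot\nb(\xi_l-k_l\cdot x)$. Using $\tau=\ep$ for the first time, we find that on each cell
\begin{equation}\label{eq:P}
\xi_l-k_l\cdot x\ \text{ is slow and }O(\tau),\qquad(\pr_t+u\cdot\nb)\xi_l=O(\ep).
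\end{equation}
These are the only estimates on the phases that we need. They imply
\begin{equation}\label{eq:P2}
\nb\xi_l=k_l+O(\tau),\qquad\nb^2\xi_l=O(\tau),\qquad\pr_t\xi_l=O(1),\qquad\nb\pr_t\xi_l=O(1).
\end{equation}
Since $\la k_l\in\Z^2$, the function $e^{i\la\xi_l}$ is periodic.

\paragraph{Amplitudes.}
An \emph{amplitude} is a smooth, real, periodic function $a$ that vanishes for $t\notin J$ and for $t$ near $\tau\Z$, and satisfies
\begin{equation}\label{eq:amp}
a^2\ \text{is slow},\qquad\|a\|+\|\nb a\|+\tau\|\pr_ta\|\lesssim\ep^{1/2}.
\end{equation}
The phases jump between cells. Every term containing a phase will also contain an amplitude, so all such terms are smooth.

\subsection{Low frequency part of the error}

We first trade the stress for terms $a_l^2q(\nb^\perp\xi_l)$, each of which a single wave can cancel. A \emph{profile} is a fixed smooth, real, $1$-periodic function $g$ that vanishes near $\Z$ and has $\int_0^1g^2=1$.

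\begin{prop}[Time averaging]\label{prop:avg}
Let the scalar $\phi$ and the stress $S$ be smooth, real, slow and supported in $J$. Assume that $\phi$ has mean zero, $T\phi=O(1)$, and $\|S\|\le\eta$, where $0<\eta\lesssim\ep$. Let $g_1,g_2$ be profiles. Then there are amplitudes $a_l$, supported in time in the support of $g_l(t/\tau)$, and smooth, real, slow pairs $\rho,S'=O(\tau\eta)$ supported in $J$, such that
\begin{equation}\label{eq:avg}
E(\phi+\LL\rho)-E(\phi)=\LL\Big(S'-S-\sum_{l=1}^2a_l^2\,q(\nb^\perp\xi_l)\Big).
\end{equation}
\end{prop}
\begin{proof}
Outside $J$ set $a_l=\rho_l=0$. On a cell $I\subset J$, let $\bar S(x)=\tau^{-1}\int_IS(t,x)\,dt$ and define
\[
a_l=g_l(t/\tau)\sqrt{2\eta-\bar S_l},\qquad
\rho_l=\int_{t_I}^t\big(g_l^2(s/\tau)\,\bar S_l-S_l(s)\big)\,ds .
\]
The function under the root is slow and lies in $[\eta,3\eta]$, so its gradient is $O(\eta)$. Hence $a_l$ is an amplitude. The integrand defining $\rho_l$ is smooth across the ends of the cells and has integral zero over each cell. Hence $\rho$ is smooth and supported in $J$. It is also slow and $O(\tau\eta)$.

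On $J$ we have $\pr_t\rho_l=2\eta g_l^2(t/\tau)-a_l^2-S_l$, and $\LL$ annihilates the first term, which does not depend on $x$. By \eqref{eq:dir},
\[
\pr_t\LL\rho=-\LL\Big(S+\sum_la_l^2\,q(k_l^\perp)\Big).
\]
Lemma~\ref{lem:B} now gives \eqref{eq:avg} with
\[
S'=B(2\phi+\LL\rho,\ \LL\rho)+\sum_la_l^2\big(q(\nb^\perp\xi_l)-q(k_l^\perp)\big).
\]
This is smooth, slow and supported in $J$. The sum is $O(\tau\eta)$ by \eqref{eq:P2}. The operator $e^{-z\La}$ averages against the Poisson kernel, so it does not increase the supremum norm. By Lemma~\ref{lem:bern}(b) with $d=2$,
\[
\|B(2\phi+\LL\rho,\LL\rho)\|\lesssim\|T(2\phi+\LL\rho)\|\int_0^\infty\|e^{-z\La}T\LL\rho\|\,dz\lesssim\|\rho\|\lesssim\tau\eta. \qedhere
\]
\end{proof}

\subsection{The Error Terms of a Single Wave}

\begin{prop}[One wave]\label{prop:wave}
Let $\phi$ be smooth, real, slow and of mean zero, with $\phi=O(1)$ and $T\phi=u+O(\ep)$. Let $a$ be an amplitude and let $(k,\xi)$ be one of the pairs $(k_l,\xi_l)$. Then there are smooth real $\Theta$ and $R_\Theta$, supported in the time support of $a$, such that
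\begin{equation}\label{eq:wave}
E(\phi+\Theta)-E(\phi)=\LL\big(a^2q(\nb^\perp\xi)+R_\Theta\big),\qquad
\Theta,\,T\Theta=O(N),\qquad R_\Theta=O(\ep^2).
\end{equation}
The frequencies of $\Theta$ lie in $\la A$, and $R_\Theta$ has frequency at most $4\la$.
\end{prop}
\begin{proof}
Fix a smooth $\chi$ supported in $\{|p-k|\le1/2\}\subset A$, with $\chi(p)=|p|^{3/2}$ for $|p-k|\le1/4$. Define
\[
\Theta=W+\overline W,\qquad W=\la^{1/2}\chi(D/\la)\big(ae^{i\la\xi}\big),\qquad W_0=\la^{1/2}|\nb\xi|^{3/2}ae^{i\la\xi}.
\]
By \eqref{eq:param} and \eqref{eq:amp}, $\la^{1/2}a$ and its gradient are $O(N)$. Thus $W_0=O(N)$, and $W=O(N)$ by \eqref{eq:kernel}. By \eqref{eq:P2} we have $\|\nb^2\xi\|\le1$ and $\chi(\nb\xi)=|\nb\xi|^{3/2}$, so Lemma~\ref{lem:micro} yields
\begin{align}
\nb W&=i\la\nb\xi\,W_0+O(N),\label{eq:W1}\\
T_zW&=ie^{-\la z|\nb\xi|}\frac{\nb^\perp\xi}{|\nb\xi|}\,W_0+O(N\la^{-1}e^{-\la z/4}),\label{eq:W2}\\
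\pr_tW&=i\la\,\pr_t\xi\,W_0+O(N/\tau).\label{eq:W3}
\end{align}
For the first two lines take $b=\la^{1/2}a$, with the symbols $ip\chi(p)$ and $ip^\perp|p|^{-1}\chi(p)$. For the third, take $b=i\la^{3/2}a\,\pr_t\xi$ with the symbol $\chi$; the remaining term $\la^{1/2}\chi(D/\la)(\pr_ta\,e^{i\la\xi})$ is $O(N/\tau)$ by \eqref{eq:kernel}. Setting $z=0$ in \eqref{eq:W2} shows that $TW$ and $T\Theta$ are $O(N)$.

Expanding and using Lemma~\ref{lem:B},
\begin{gather*}
E(\phi+\Theta)-E(\phi)=2\LL B(W,\overline W)+2\operatorname{Re}F,\\
F=(\pr_t+T\phi\cdot\nb)W+TW\cdot\nb\phi+TW\cdot\nb W .
\end{gather*}

\emph{The low frequency term.} Since $T_z\overline W=\overline{T_zW}$, formula \eqref{eq:W2} gives
\[
2B(W,\overline W)=2|W_0|^2\,\frac{q(\nb^\perp\xi)}{|\nb\xi|^2}\int_0^\infty e^{-2\la z|\nb\xi|}dz+O(N^2\la^{-2})=a^2q(\nb^\perp\xi)+O(N^2\la^{-2}).
\]
Here $B(W,\overline W)$ is real and has frequency at most $\la$, while $a^2q(\nb^\perp\xi)$ is slow.

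\emph{The high frequency terms.} By \eqref{eq:P} and the hypothesis on $T\phi$, we have $(\pr_t+T\phi\cdot\nb)\xi=O(\ep)$. So by \eqref{eq:W1} and \eqref{eq:W3}, the first term of $F$ is $O(\la\ep N+N/\tau)=O(N^4)$. The second is $O(N)$. In the third, the leading parts of \eqref{eq:W1} and \eqref{eq:W2} have product zero because $\nb^\perp\xi\cdot\nb\xi=0$, and what is left is $O(N^2)$. Hence $F=O(N^4)$.

The frequencies of the first two terms lie within $\la/2+O(1)$ of $\la k$, and those of the third lie within $\la$ of $2\la k$. All of them satisfy $\la/4\le|p|\le4\la$. So $F$ has mean zero, and $\RR F=O(N^4\la^{-2})$ by Lemma~\ref{lem:bern}(a). Since $N^4\la^{-2}=\ep^2$, the proposition holds with
\[
R_\Theta=2B(W,\overline W)-a^2q(\nb^\perp\xi)+2\operatorname{Re}\RR F. \qedhere
\]
\end{proof}

\subsection{Verifying the Conclusions of the Main Lemma}\label{sec:verify}

Fix profiles $g_1,g_2$ with disjoint supports. Apply Proposition~\ref{prop:avg} with $(\phi,S,\eta)=(\theta,R,\ep)$, and put $\theta'=\theta+\LL\rho$. Since $E(\theta)=\LL R$, we obtain
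\begin{equation}\label{eq:prepared}
E(\theta')=\LL\Big(S'-\sum_la_l^2\,q(\nb^\perp\xi_l)\Big),\qquad\rho=O(\tau\ep),\qquad S'=O(\ep^2).
\end{equation}
The bound on $S'$ is our second and last use of $\tau=\ep$.

As $\theta'=O(1)$ and $T\theta'=u+O(\tau\ep)$, Proposition~\ref{prop:wave} applies with $\phi=\theta'$ to each term of the sum. It gives waves $\Theta_l$, and we set
\[
\theta^*=\theta'+\sum_l\Theta_l,\qquad R^*=S'+\sum_lR_{\Theta_l}.
\]
The waves have disjoint time supports, so $E(\theta^*)-E(\theta')=\sum_l\big(E(\theta'+\Theta_l)-E(\theta')\big)$. Adding the identities \eqref{eq:wave} to \eqref{eq:prepared} gives $E(\theta^*)=\LL R^*$. Thus $(\theta^*,R^*)$ is an SQG-Reynolds flow on $J$. It has frequency at most $4\la$, and
\[
\theta^*,\,T\theta^*=O(N),\qquad R^*=O(\ep^2).
\]
The levels $(\hc\la,\hc N,\ep)$ allow a stress of size $\ep(\hc N)^2/(\hc\la)=\hc\ep^2$, so they hold once $\hc$ is large. Finally, for $s=\frac12,1$, Lemma~\ref{lem:bern}(a) gives
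\[
\|\La^{-s}(\theta^*-\theta)\|\lesssim\|\rho\|+N\la^{-1/2}\lesssim\ep^{1/2}.
\]
The left side is therefore at most $1$ for large $N$, which is \eqref{eq:incr}. Choosing $\hc$ to exceed also the finitely many lower bounds imposed on $N$ completes the proof. \qed

\section{Main Lemma Implies the Main Theorem}\label{sec:iterate}

Iterating the Main Lemma produces a weak solution near a given flow.

\begin{prop}\label{prop:iterate}
Let $0<\alpha<3/10$ and $0<\beta<1/4$. There is an $\ep>0$ such that, for every SQG-Reynolds flow $(\theta_{(0)},R_{(0)})$ on $J$ with levels $(\Xi_0,U_0,\ep)$, there is a weak solution $\theta$ supported in $J$ with $\La^{-1/2}\theta\in C_t^0C_x^\alpha\cap C_t^\beta C_x^0$ and
\begin{equation}\label{eq:close}
\|\La^{-s}(\theta-\theta_{(0)})\|\le2U_0\Xi_0^{-s}\qquad\text{for } s=\tfrac12,\,1 .
\end{equation}
\end{prop}

\subsection{Choosing the parameters}

With $\la=N^5$ and $\ep=N^{-3}$, fix $N\ge\hc$ so large that
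\begin{equation}\label{eq:N}
(\hc N)(\hc\la)^{\alpha-1/2}\le\tfrac12,\qquad(\hc N)^{1+\beta}(\hc\la)^{\beta-1/2}\le\tfrac12 .
\end{equation}
This is possible because the exponents of $N$ are $5\alpha-\frac32<0$ and $6\beta-\frac32<0$. The Main Lemma yields flows $(\theta_{(j)},R_{(j)})$ on $J$ with levels $(\Xi_j,U_j,\ep)$, where
\[
\Xi_j=(\hc\la)^j\,\Xi_0,\qquad U_j=(\hc N)^j\,U_0 .
\]

\subsection{Regularity of the Solution}

Time regularity comes from the equation itself. By Lemma~\ref{lem:bern}(a),
\[
\pr_t\La^{-1/2}\theta_{(j)}=\La^{-1/2}\LL R_{(j)}-\La^{-1/2}\dv(\theta_{(j)}T\theta_{(j)})=O(U_j^2\,\Xi_j^{1/2}).
\]
Let $w_j=\La^{-1/2}(\theta_{(j+1)}-\theta_{(j)})$. Using also \eqref{eq:incr} and Lemma~\ref{lem:bern}(a), and now allowing constants to depend on $N$, we have
\[
\|w_j\|\le U_j\Xi_j^{-1/2},\qquad\|\nb w_j\|\lesssim U_j\Xi_j^{1/2},\qquad\|\pr_tw_j\|\lesssim U_j^2\,\Xi_j^{1/2}.
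\]
Interpolation gives
\[
\|w_j\|_{C_t^0C_x^\alpha}\lesssim U_j\Xi_j^{\alpha-1/2},\qquad
\|w_j\|_{C_t^\beta C_x^0}\lesssim U_j^{1+\beta}\Xi_j^{\beta-1/2}.
\]
By \eqref{eq:N}, both right sides are at least halved at each step. So $\La^{-1/2}\theta_{(j)}$ converges in both spaces to a limit $\La^{-1/2}\theta$ supported in $J$. Likewise $U_j\Xi_j^{-s}\le2^{-j}U_0\Xi_0^{-s}$ for $s=\frac12,1$, and summing \eqref{eq:incr} gives \eqref{eq:close}.

Finally, $\|R_{(j)}\|\le U_j^2/\Xi_j\to0$ and $\theta_{(j)}\to\theta$ in $C_t^0\dot H_x^{-1/2}$. We may therefore pass to the limit in $\pr_t\theta_{(j)}+\LL B(\theta_{(j)},\theta_{(j)})=\LL R_{(j)}$ to obtain \eqref{eq:weak}. This proves Proposition~\ref{prop:iterate}. \qed

\section{An h-principle}\label{sec:h}

We now prove Theorems~\ref{thm:exist} and \ref{thm:h}. Take $\ep$ from Proposition~\ref{prop:iterate}, and let $J$ contain the time support of $f$. Let $f_n$ be the part of the Fourier series of $f$ with $|p|\le n$. Since $E(f_n)$ has mean zero, setting $R_n=\RR E(f_n)$ defines an SQG-Reynolds flow $(f_n,R_n)$ on $J$, of frequency at most $2n$.

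As $f_n\to f$ in $C^\infty$, the functions $f_n$, $Tf_n$ and $R_n$ are bounded uniformly in $n$. Choose a positive integer $M$ with $\|f_n\|,\|Tf_n\|\le M$ and $\|R_n\|\le\ep M^2$ for all $n$. For $n\ge2$, the flow $(f_n,R_n)$ then has levels $(n^2,Mn,\ep)$. Proposition~\ref{prop:iterate} gives weak solutions $\theta_n$, supported in $J$ and of the required regularity, with
\[
\|\La^{-1/2}(\theta_n-f_n)\|\le2M,\qquad\|\La^{-1}(\theta_n-f_n)\|\le2M/n .
\]
By the second bound, for every $\varphi\in C_c^\infty(\R\times\T^2)$,
\[
\Big|\int\La^{-1/2}(\theta_n-f_n)\,\varphi\,dx\,dt\Big|\le\frac{2M}n\,\|\La^{1/2}\varphi\|_{L^1}\longrightarrow0 .
\]
By the first bound and density, the integral tends to zero for every $\varphi\in L^1$. Since $\La^{-1/2}f_n\to\La^{-1/2}f$ uniformly, Theorem~\ref{thm:h} follows. If $f\ne0$, then $\theta_n\ne0$ for large $n$, which proves Theorem~\ref{thm:exist}. \qed

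\section{The Onsager Exponent}

To prove Theorem~\ref{thm:sharp}, fix an integer $m\ge1$ and let all constants, including $\hc$, depend on $m$. We claim that the Main Lemma also holds with
\[
\ep=N^{-3m}=\tau^m,\qquad\la=N^{3m+2}.
\]
These values satisfy \eqref{eq:param}. So only \eqref{eq:P} and \eqref{eq:prepared}, where we used $\tau=\ep$, need new arguments. In each case we repeat the earlier step $m$ times.

\paragraph{Phase functions.}
On each cell, replace \eqref{eq:phase} by
\[
\xi_l=\sum_{n=0}^m\zeta_n,\qquad\zeta_0=k_l\cdot x,\qquad\zeta_{n+1}=-\int_{t_I}^tu\cdot\nb\zeta_n\,ds .
\]
By induction, $\zeta_n$ has frequency at most $n$ and is $O(\tau^n)$ for $1\le n\le m$. The sum telescopes under $\pr_t+u\cdot\nb$, leaving $u\cdot\nb\zeta_m=O(\ep)$. This proves \eqref{eq:P}.

\paragraph{Time averaging.}
Fix $2m$ profiles with pairwise disjoint supports, and start from $(\phi^{(0)},S^{(0)})=(\theta,R)$. For $0\le n<m$, apply Proposition~\ref{prop:avg} to $(\phi^{(n)},S^{(n)})$ with two unused profiles and with $\eta$ a constant multiple of $\tau^n\ep$. Call the output $a_{n,l}$, $\rho^{(n)}$, $S^{(n+1)}$, and put $\phi^{(n+1)}=\phi^{(n)}+\LL\rho^{(n)}$. Since $\rho^{(n)}$ and $S^{(n+1)}$ are slow and $O(\tau^{n+1}\ep)$, the hypotheses hold at the next step. Summing \eqref{eq:avg} over $n$ gives
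\[
E(\phi^{(m)})=\LL\Big(S^{(m)}-\sum_{n,l}a_{n,l}^2\,q(\nb^\perp\xi_l)\Big),\qquad
\sum_n\rho^{(n)}=O(\tau\ep),\qquad S^{(m)}=O(\tau^m\ep)=O(\ep^2).
\]
This is \eqref{eq:prepared} for $\theta'=\phi^{(m)}$, with $2m$ amplitudes whose time supports are disjoint. The rest of Section~\ref{sec:verify} applies with $2m$ waves, and the claim follows.

\medskip
With $\la=N^{3m+2}$, the exponents of $N$ in \eqref{eq:N} are negative when
\[
\alpha<\frac{3m}{6m+4},\qquad\beta<\frac m{2m+2}.
\]
Given $\alpha,\beta<1/2$, choose $m$ so that these hold. Sections~\ref{sec:iterate} and \ref{sec:h} then apply without further change and prove Theorem~\ref{thm:sharp}. \qed

\end{document}
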